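\documentclass[notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage[bookmarks=false,colorlinks=true]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{All constants of motion of deformed oscillator/Coulomb systems\\ and a Bertrand theorem at arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all polynomial constants of motion, classical and quantum, of the deformed oscillator and Coulomb systems on $N$-dimensional Euclidean space, sphere and hyperboloid. The angular Hamiltonian is arbitrary. One formula, free of action-angle variables and square roots, produces these constants from angular observables. We also prove that no other radial potential admits a nontrivial polynomial constant of motion of any order.
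\end{abstract}
\maketitle

\section{Introduction}

The oscillator and Coulomb potentials stand out among central potentials because of their hidden symmetries. These symmetries persist on the sphere and the hyperboloid \cite{higgs}, and they may persist even when a change of the angular part destroys rotational invariance. The Hamiltonians in question have the form
\be
H=p^2+\frac{L-\hbar^2/4}{S_\kappa^2(r)}+V(r),\qquad p=-\imath\hbar\,\partial_r,\qquad L=-\hbar^2\Delta_\Sigma+U .
\label{H}
\ee
Here $S_\kappa=\sin(\sqrt\kappa\, r)/\sqrt\kappa$, with $S_0=r$, and $r$ runs over an open interval on which $S_\kappa>0$ and $V$ is smooth. The angular Hamiltonian $L$ is a Schr\"odinger operator with a smooth potential $U$ on a Riemannian manifold $\Sigma$ of dimension $N-1\geq1$. For a domain $\Sigma$ of the unit sphere, \eqref{H} describes a particle on the space of constant curvature $\kappa$, after conjugation by $S_\kappa^{(N-1)/2}$ and constant shifts of $U$ and $V$. The value $\hbar=0$ will stand for the classical system. The oscillator and Coulomb potentials are
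\be
V_{osc}=\frac{\omega^2}{\xi^2},\qquad V_{Coul}=-\gamma\xi,\qquad{\rm where}\qquad \xi=\frac{1}{S_\kappa}\frac{dS_\kappa}{dr},
\label{V}
\ee
so that $\xi=1/r$ in flat space. By a constant of motion we mean a differential operator commuting with $H$ or, for $\hbar=0$, a conserved function polynomial in the momenta. It is called trivial if it is a polynomial in $H$ whose coefficients are constants of motion of $L$.

The best known deformations are the Tremblay-Turbiner-Winternitz (TTW) and Post-Winternitz systems \cite{TTW,pw} and the rational Calogero model with oscillator or Coulomb potential \cite{rapid}. Ra\~nada wrote the classical constants of the planar systems as products of a radial and an angular complex function \cite{ranada}. Hakobyan, Nersessian and Shmavonyan extended this ``holomorphic factorization'' to all $N$ and $\kappa$ \cite{hns}. Their construction is classical, assumes that $L$ is given in action-angle variables, and yields constants which need not be polynomial. They left open how to remove these variables and how to quantize.

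Several partial answers are known. For conformal mechanics and the flat oscillator, constants of motion were related to oscillating angular observables in Ref.~\cite{hkl}. The method of extended Hamiltonians \cite{cdr,cr} builds a constant from an angular observable with a single frequency. Closest to the present work is that of Marquette and Parr \cite{mp} on two-dimensional quantum oscillators of constant curvature. Using the expansion in powers of $H$ from Ref.~\cite{kkm}, they showed that the constants in their ansatz are annihilated by the product of commutator polynomials denoted $\Pi_k$ below. These constants are therefore combinations of products of ladder operators, with coefficients rational in $H$ and $\sqrt L$. Which combinations are differential operators was then decided by explicit computation for the TTW model and for a model with reflections, and this gave their full symmetry algebras. Ladder operators have recently been applied to Painlev\'e VI angular potentials as well \cite{mp2}.

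All these works start from the potentials \eqref{V}. Bertrand's theorem does not justify this choice: when $U\neq0$, further radial potentials have closed orbits \cite{op,gk}. Escobar-Ruiz, Winternitz and Yurdu\c{s}en stated that on the Euclidean plane only \eqref{V} admit an additional polynomial constant \cite{ewy}. They checked this up to the fifth order, and we are not aware of a general proof.

Our goal is to settle both questions for all $N$, $\kappa$, $\hbar$ and $L$. For the potentials \eqref{V} we give a formula without denominators in $H$ or $L$ which yields every constant of motion. For any other potential, apart from shifts of $H$ and $L$ by constants, we prove that all constants of motion are trivial. The same analysis reveals purely quantum constants of the curved oscillator at a discrete set of frequencies.

The paper is organized as follows.

In {\it Section \ref{det}} we reduce the problem to two ordinary differential equations.

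In {\it Section \ref{main}} we solve them completely for the oscillator and Coulomb potentials.

In {\it Section \ref{hol}} we deduce that holomorphic factorization is exhaustive, count the independent classical constants and discuss the oscillator-Coulomb correspondence.

In {\it Section \ref{bert}} we exclude all other radial potentials.

{\it Section \ref{ex}} contains examples.

\section{Determining equations}
\label{det}

Let $\cD$ be the algebra of angular observables, that is, of differential operators on $\Sigma$ with smooth complex coefficients. For $\hbar=0$ it consists of the functions on $T^*\Sigma$ polynomial in the momenta, and $\frac{\imath}{\hbar}[\cdot,\cdot]$ means the Poisson bracket with $\{p,r\}=1$. The angular Hamiltonian enters only through two commuting linear maps of $\cD$,
\be
\sigma m=\frac12(Lm+mL),\qquad \delta m=\frac{\imath}{\hbar}[L,m],\qquad{\rm so\ that}\qquad mL=\sigma m+\frac{\imath\hbar}{2}\delta m .
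\label{sd}
\ee
Principal symbols show that a nonzero polynomial in $\sigma$ annihilates no nonzero element of $\cD$.

We use $\xi$ as the radial coordinate and put
\be
w=\frac1{S_\kappa^2}=\xi^2+\kappa=-\frac{d\xi}{dr},\qquad q=\Big(\sigma-\frac{\hbar^2}{4}\Big)w+V .
\ee
A prime denotes $d/dr$, while a dot or $\partial$ denotes $d/d\xi$. Since $H$ is monic of degree two in $p$, every observable has a unique finite expansion, as in Ref.~\cite{kkm},
\be
X=\sum_{l\geq0}\Big(c_l+b_l\,p+\frac{\imath\hbar}{2}\,b_l'\Big)H^l ,
\label{X}
\ee
where $b_l$ and $c_l$ are $\cD$-valued functions of $r$. We collect them in the polynomials $b=\sum b_lE^l$ and $c=\sum c_lE^l$ of an auxiliary variable $E$.

With $Q=H-p^2$ and a $\cD$-valued function $f$ we have
\[
\frac{\imath}{\hbar}[p^2,f]=2f'p-\imath\hbar f'',\qquad \frac{\imath}{\hbar}[Q,f]=w\,\delta f,\qquad \frac{\imath}{\hbar}[Q,fp]=w\,\delta f\,p-fQ' .
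\]
Eliminating $p^2$ and using \eqref{sd}, we get $\frac{\imath}{\hbar}[H,X]=\Phi_1p-\frac{\imath\hbar}{2}\Phi_1'+\Phi_2$, where the powers of $E$ stand for powers of $H$ on the right, and
\[
\Phi_1=2c'+w\,\delta b,\qquad \Phi_2=\frac{\hbar^2}{2}b'''+2(E-q)b'-q'b+w\,\delta c .
\]
Hence $X$ is a constant of motion if and only if
\be
\delta b=2\dot c,\qquad \delta c=\cB b,\qquad{\rm where}\qquad
\cB=\frac{\hbar^2}{2}\,\partial w\partial w\partial+2(E-q)\partial-\dot q .
\label{eq}
\ee
The operator $\cB$ is the third-order operator familiar from the Korteweg-de Vries hierarchy \cite{gd}. Writing $\cB=2E\partial+\cB_0$, we obtain the descending recursion
\be
2\dot c_l=\delta b_l,\qquad 2\dot b_{l-1}=\delta c_l-\cB_0b_l,\qquad b_{-1}=0,
\label{rec1}
\ee
and its consequence
\be
4\ddot b_{l-1}=\delta^2b_l-\hbar^2\partial^2w\partial w\partial\, b_l+\partial\big(4q\dot b_l+2\dot q\,b_l\big).
\label{rec2}
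\ee
In particular, $b_l$ and $c_l$ are finite sums of scalar functions multiplied by elements of $\cD$, and the highest nonzero $b_l$ is affine in $\xi$. For $b=0$ the equations \eqref{eq} read $\dot c=\delta c=0$. So the trivial constants are exactly those with $b=0$.

\section{Deformed oscillator and Coulomb systems}
\label{main}

It is convenient to work with the operator $\cT=2\cB\partial$. For $V=\omega^2\xi^{-2}-\gamma\xi$ and any integer $j$, direct differentiation gives
\be
\begin{aligned}
\cT\xi^j={}&t_j\,\xi^j+2\gamma j(2j-1)\,\xi^{j-1}
+j(j-1)\big[4E-4\kappa\sigma+\hbar^2\kappa(2j^2-4j+3)\big]\xi^{j-2}\\
&+j(j-2)\big[\hbar^2\kappa^2(j-1)(j-3)-4\omega^2\big]\xi^{j-4},
\qquad\qquad t_j=\hbar^2j^4-4j^2\sigma .
\end{aligned}
\label{T}
\ee
In this Section either $\gamma=0$, which is the oscillator case and includes $V=0$, or $\omega=0$ and $\gamma\neq0$, which is the Coulomb case. For an integer $k\geq0$ introduce the set of nonnegative integers
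\be
I_k=\{k,k-2,k-4,\dots\}\quad{\rm (oscillator)},\qquad I_k=\{k,k-1,\dots,0\}\quad{\rm (Coulomb)},
\ee
and define
\be
P_0=\delta,\qquad P_j=\delta^2-t_j\quad(j\geq1),\qquad \Pi_k=\prod_{j\in I_k}P_j,\qquad \cA_k=\{m\in\cD:\ \Pi_km=0\}.
\label{A}
\ee
The spaces $\cA_k$ do not depend on $\kappa$ or on the values of the couplings. Their meaning is simple. If $L\psi=\lambda^2\psi$ and $j\geq1$, then
\[
-\hbar^2(P_jm)\psi=\big[L-(\lambda+\hbar j)^2\big]\big[L-(\lambda-\hbar j)^2\big]m\psi .
\]
Thus an element of $\cA_k$ shifts $\sqrt L$ only by the amounts $\pm\hbar j$ with $j\in I_k$.

Given $m\in\cA_k$, put for $j\in I_k$
\be
m_j=\prod_{l\in I_k,\ l<j}P_l\;m,\qquad f_j=\prod_{l\in I_k,\ l>j}(\cT-t_l)\;\xi^k ,
\ee
and denote by $X_k(m)$ the observable \eqref{X} with
\be
b=2\sum_{j\in I_k}\dot f_j\,m_j,\qquad c=f_0\,m+\sum_{j\in I_k,\ j>0}f_j\,\delta m_j .
\label{sol}
\ee
The term $f_0m$ is present only when $0\in I_k$. The $f_j$ are polynomials in $\sigma$ and $E$, and $\sigma$ acts on the angular factor. By \eqref{T}, $f_j$ contains no power of $\xi$ above $\xi^j$.

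In the Coulomb case $\cT$ preserves polynomials, and in the oscillator case it preserves even polynomials. So $f_0$, when present, does not depend on $\xi$, and the first equation in \eqref{eq} holds. In the second one the sum telescopes:
\be
\delta c-\cB b=\sum_{j\in I_k}\big[f_j\,P_jm_j-(\cT-t_j)f_j\,m_j\big]=\xi^k\,\Pi_km-F_k\,m,\qquad F_k=\prod_{l\in I_k}(\cT-t_l)\,\xi^k .
\label{tel}
\ee
When $0\in I_k$ we have $F_k=\cT f_0=0$. Hence $X_k(m)$ is a constant of motion of the Coulomb system for every $k$, and of the oscillator for every even $k$. We now examine odd $k$ and show that nothing has been missed.

\subsubsection{Oscillator case}

Suppose that
\be
\omega^2=\hbar^2\kappa^2g(g+1)
\label{g}
\ee
for a nonnegative integer $g$, which we take as small as possible. Let us show that $F_k=0$ for all odd $k\geq2g+1$.

The last coefficient in \eqref{T} now equals $\hbar^2\kappa^2j(j-2)(j-2g-3)(j+2g-1)$. On Laurent polynomials consider the skew form $\langle u,v\rangle={\rm Res}_{\xi=0}\,\dot uv$. The operator $\cB$ is skew-adjoint with respect to the residue pairing, so $\langle u,\cT v\rangle=\langle\cT u,v\rangle$. Therefore $\langle u,\cT^lu\rangle=0$ for all $u$ and $l$. For $u=\xi^{2g+1}$ this says that $\cT^l\xi^{2g+1}$ never contains $\xi^{-2g-1}$. The last coefficient in \eqref{T} vanishes at $j=1-2g$, so by induction $\cT^l\xi^{2g+1}$ contains no power below $\xi^{1-2g}$. That coefficient also vanishes at $j=2g+3$. Hence the span of the $\cT^l\xi^{2g+1}$ and of the odd powers $\xi^j$, $j\geq2g+1$, is invariant under $\cT$, and the order of poles in it is bounded.

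The function $F_k$ lies in this span and contains only negative powers of $\xi$. If it were nonzero, with leading coefficient $F_*$ in $E$, then the leading coefficient of $\cT^lF_k$ would be $(4\partial^2)^lF_*$. The order of its pole grows with $l$, which is impossible. So $F_k=0$.

Let $\Gamma$ consist of all even $k\geq0$ and, when \eqref{g} holds, also of all odd $k\geq2g+1$. We have constructed $X_k(m)$ for every $k\in\Gamma$ and $m\in\cA_k$. Since $\cT=4E\partial^2+\dots$, formula \eqref{sol} gives
\be
X_k(m)=2^kk!\;m\,p^k+{\rm lower\ powers\ of\ }p .
\label{lead}
\ee

Conversely, let $X$ be any constant of motion of degree $k$ in $p$. Arrange its coefficients as $u_{2l}=c_l$, $u_{2l+1}=b_l$. By \eqref{rec1}, the leading coefficient $u_k=m\neq0$ does not depend on $\xi$, and each $u_j$ is a finite sum of terms $\xi^s\log^e|\xi|$ with coefficients in $\cD$. Moreover,
\[
u_{k-j}=\frac{v_j\,\xi^j}{2^jj!}+{\rm terms\ with\ smaller\ exponents},\qquad v_0=m,\qquad v_{-1}=0 .
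\]
For $j\geq1$ we have $\cB_0\xi^{j-1}=(t_j/2j)\xi^j+\dots$. So \eqref{rec1} gives $v_{j+1}=\delta v_j$ when $k-j$ is odd, and $v_{j+1}=\delta v_j-t_jv_{j-1}$ when $k-j$ is even. Thus $v_{k+1}=\Pi_km$, and the condition $u_{-1}=0$ implies $m\in\cA_k$.

For odd $k=2D+1$ we also follow the smallest exponent. Starting from $b_D=m$, the recursion \eqref{rec2} gives $b_{D-l}=\beta_l\,\xi^{-2l}$ plus terms with larger exponents. By the last term of \eqref{T}, $\beta_{l+1}$ is a nonzero multiple of $[\hbar^2\kappa^2l(l+1)-\omega^2]\beta_l$. Since $\beta_0=m$ and $\beta_{D+1}=0$, the relation \eqref{g} must hold with $g\leq D$. So $k\in\Gamma$ in all cases.

By \eqref{lead} we can now subtract a multiple of $X_k(m)$ from $X$ and lower its degree. We arrive at the following statement.

\smallskip
{\it For any $L$, $\kappa$, $\hbar$ and $\omega$, the space of all constants of motion of the deformed oscillator is
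\be
\cS_{osc}=\bigoplus_{k\in\Gamma}X_k(\cA_k),
\label{Sosc}
\ee
and each map $X_k$ is injective.}
\smallskip

This also describes the symmetry algebra. Leading coefficients multiply, and for $\omega=0$ all $k$ occur, so $\cA_k\cA_l\subset\cA_{k+l}$. The graded algebra of $\cS_{osc}$ with respect to the degree in $p$ is therefore $\bigoplus_{k\in\Gamma}\cA_k$. The maps $X_k$ lift any set of its homogeneous generators to generators of $\cS_{osc}$. The total order of $X_k(m)$ is $k+{\rm ord}\,m$. Indeed, each factor $\cT-t_l$ or $P_l$ in \eqref{sol} raises the order by at most two, $\delta$ raises it by at most one, and \eqref{lead} gives the lower bound.

\subsubsection{Coulomb case}

Here \eqref{rec1} shows that $b$ and $c$ are polynomials in $\xi$. Let $b$ have degree $k-1\geq0$ and leading coefficient $\beta\in\cD[E]$. Then $\deg c\leq k$, and \eqref{eq} is a square system $Mv=0$ for the $2k+1$ coefficients of $b$ and $c$, with entries in $\mathbb{C}[\sigma,\delta,E]$. Pairing $\xi^{j-1}$ in $b$ with $\xi^j$ in $c$ makes $M$ block triangular, with diagonal blocks of determinants $P_k,\dots,P_0$. The first block gives $P_k\beta=0$. For the constant $X_k(m)$ one has $\beta=2k\,\Pi_{k-1}m$. So we have to prove that $\beta$ always lies in $\Pi_{k-1}\cD[E]$.

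We first show that for any complex numbers substituted for $\sigma$ and $\delta$, the kernel of $M$ over $\mathbb{C}(E)$ is at most one-dimensional. This kernel has the same dimension as that of $\cT-\delta^2$ on polynomials of degree at most $k$. For $\delta\neq0$ this follows by eliminating $b$, and for $\delta=0$ both dimensions equal $1+\dim\ker\cB$. The matrix \eqref{T} is triangular.

If $\hbar=\sigma=\delta=0$, its diagonal vanishes and the adjacent entries $2\gamma j(2j-1)$ do not, so the claim holds. Otherwise $\delta^2-t_j$ is a nonzero polynomial of degree at most two in $j^2$. A two-dimensional kernel then requires two zeros $j=n$ and $j=n'>n$, and an eigenvector $u=\sum u_j\xi^j$ of degree $n'$ with $u_{n'}=1$. In that case $\hbar\neq0$ and
\[
\delta^2-t_j=\hbar^2(j^2-n^2)(n'^2-j^2)>0\qquad{\rm for}\quad n<j<n' .
\]
The coefficients of $u$ satisfy
\[
(\delta^2-t_j)u_j=2\gamma(j+1)(2j+1)\,u_{j+1}+(j+1)(j+2)(4E+{\rm const})\,u_{j+2}+{\rm const}\cdot u_{j+4}.
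\]
By descending induction, for $j=n'-l\geq n$ with $l\geq1$, the leading term in $E$ of the right-hand side is a positive multiple of $E^{l/2}$ for even $l$, and of $\gamma E^{(l-1)/2}$ for odd $l$. But the left-hand side vanishes at $j=n$. This contradiction proves the claim. In other words, at every point $(\sigma,\delta)\in\mathbb{C}^2$ some entry of the adjugate matrix $M^{\rm adj}$ is a nonzero polynomial in $E$.

Let $\beta=v_1$. Cramer's rule, applied to $Mv=0$ without its $l$th equation, gives
\[
M^{\rm adj}_{jl}\,\beta=M^{\rm adj}_{1l}\,v_j .
\]
By block triangularity, the first row of $M^{\rm adj}$ is divisible by $\Pi_{k-1}$. So every entry of $M^{\rm adj}$ annihilates the class $\bar\beta$ of $\beta$ in $(\cD/\Pi_{k-1}\cD)[E]$. Suppose that $\bar\beta\neq0$. Its coefficients generate a nonzero finitely generated $\mathbb{C}[\sigma,\delta]$-module. By the Nullstellensatz this module has a one-dimensional quotient, on which $\sigma$ and $\delta$ act as numbers. There $\bar\beta$ becomes a nonzero polynomial in $E$ annihilated by another nonzero polynomial, which is absurd.

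Hence $\beta=2k\,\Pi_{k-1}m$ with $m\in\cD[E]$, and $P_k\beta=0$ means that $m\in\cA_k[E]$. Subtracting $X_k(m)$, with $X_k(mE^l)=X_k(m)H^l$, lowers the degree of $b$. The process ends at a trivial constant, which belongs to $X_0(\cA_0)\,\mathbb{C}[H]$. Choose a complement $\cC_k$ of $\cA_{k-1}$ in $\cA_k$, with $\cC_0=\cA_0$. The map $\Pi_{k-1}$ is injective on $\cC_k$, and we obtain the following statement.

\smallskip
{\it For any $L$, $\kappa$, $\hbar$ and $\gamma\neq0$, the space of all constants of motion of the deformed Coulomb system is
\be
\cS_{Coul}=\bigoplus_{k\geq0}X_k(\cC_k)\,\mathbb{C}[H].
\label{Scoul}
\ee
It is a free $\mathbb{C}[H]$-module, and the images of bases of the $\cC_k$ form its basis.}

\section{Holomorphic factorization and oscillator-Coulomb correspondence}
\label{hol}

Let us compare \eqref{Sosc} and \eqref{Scoul} with the construction of Ref.~\cite{hns}. Put $\hbar=0$ and $\lambda=\sqrt L$ in the region $L>0$. Then $P_j=(\delta-2\imath j\lambda)(\delta+2\imath j\lambda)$ for $j\geq1$. So each $m\in\cA_k$ splits into components
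\be
m=\sum_{|n|\in I_k}m^{(n)},\qquad \delta m^{(n)}=2\imath n\lambda\,m^{(n)} .
\ee
By Lagrange interpolation, $m^{(n)}$ is a combination of elements of $\cA_{|n|}$ with coefficients in $\mathbb{C}[\lambda^{\pm1}]$. For $n\geq0$ the radial factors of Ref.~\cite{hns} are, in our normalization,
\be
Z_n=\Big(p+\imath\lambda\xi-\frac{\imath\gamma}{2\lambda}\Big)^n\quad(\omega=0),\qquad
Z_n=\Big((p+\imath\lambda\xi)^2+\frac{\omega^2}{\xi^2}\Big)^{n/2}\quad(\omega\neq0,\ n\ {\rm even}),
\ee
and $Z_{-n}$ is obtained by $\lambda\to-\lambda$. They obey $\{H,Z_n\}=-2\imath n\lambda wZ_n$, so the products $Z_nm^{(n)}$ are conserved. After elimination of $p^2$, $Z_n$ takes the form $c+bp$, where $c$ is a polynomial of degree $|n|$ in $\xi$ whose leading coefficient is a nonzero multiple of $\lambda^{|n|}$.

The coefficients of any constant of motion lie in the spaces $\cA_k$, and their components of frequency $n$ solve \eqref{eq} separately. Such a solution satisfies $\cT c=t_nc$. The $t_j$ with $j\geq0$ are distinct, so it is determined by the coefficient of $\xi^{|n|}$ in $c$. Hence {\it every classical constant of motion is a finite sum of factorized terms $H^lZ_nm^{(n)}$, multiplied by integer powers of $\lambda$.} Conversely, $Z_nm^{(n)}$ equals $X_{|n|}(m^{(n)})$ up to a number and a power of $\lambda$, where $X_{|n|}$ is extended linearly over $\mathbb{C}[\lambda^{\pm1}]$.

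This allows us to count the constants. At a point where $L>0$ and all $Z_n\neq0$, their differentials span the same space as $dH$ and the forms $d(Z_nm^{(n)})$, among which is $dL$. The product $Z_nZ_{-n}$ depends only on $H$ and $L$. So, modulo $dH$ and $dL$,
\[
d(Z_nm^{(n)})=Z_n\big(dm^{(n)}+n\,m^{(n)}\zeta\big),\qquad \zeta=\frac12\,d\log Z_2 .
\]
The form in brackets is the image of $dm^{(n)}$ under the linear map $\alpha\mapsto\alpha+\alpha(\delta)\zeta/(2\imath\lambda)$, where $\delta$ is viewed as a vector field. The forms $dH$ and $\zeta$ are independent in the $(r,p)$ directions, because $\{H,\log Z_2\}\neq0$. So this map is injective on angular forms, and its image does not contain $dH$. Finally, the square of a component of odd frequency is a component of even frequency. Dropping odd $n$ therefore does not lower the generic rank.

Let $\varrho$ be the number of functionally independent elements of $\bigcup_k\cA_k$. We have shown that {\it the system has exactly $\varrho+1$ functionally independent polynomial constants of motion, and this number is the same for $V=0$, $V_{osc}$ and $V_{Coul}$ and for every curvature.} Polynomial maximal superintegrability is thus equivalent to $\varrho=2N-2$. No action-angle variables for $L$ are needed.

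The oscillator-Coulomb correspondence of Ref.~\cite{hns} also extends to all constants of motion and to any $\hbar$. Under $L\to4L$ the polynomial $P_{2j}$ becomes $16P_j$ for $j\geq1$, and $P_0$ becomes $4P_0$. Hence
\be
\cA_k^{Coul}(L)=\cA_{2k}^{osc}(4L).
\ee
Unless \eqref{g} holds, the rule $X_k^{Coul}(m)H^l\mapsto X_{2k}^{osc}(m)H^l$, $m\in\cC_k$, is then a linear bijection between the constants of the two systems, by \eqref{lead}, \eqref{Sosc} and \eqref{Scoul}. Their curvatures need not agree.

\section{General radial potentials}
\label{bert}

Now let $V$ be an arbitrary smooth function, and assume that $H$ has a constant of motion with $b\neq0$. We shall determine $V$ in four steps.

\subsubsection{Reduction to a scalar equation}

The values of the functions $b_l$ generate a nonzero finitely generated $\mathbb{C}[\sigma,\delta]$-submodule of $\cD$, which has no torsion over $\mathbb{C}[\sigma]$. Let $\mathbb{K}$ be the field of formal Puiseux series in $1/\sigma$, which is algebraically closed. Tensoring the module with $\mathbb{K}$ over $\mathbb{C}[\sigma]$ gives a nonzero finitely generated $\mathbb{K}[\delta]$-module. It has a quotient isomorphic to $\mathbb{K}$, on which $\delta^2$ acts as some $d\in\mathbb{K}$. The image of $b$ is nonzero, because the values of the $b_l$ generate the module. So we obtain a nonzero solution of
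\be
2\partial\cB b=d\,b,
\label{scal}
\ee
which is a polynomial in $E$ whose coefficients are finite $\mathbb{K}$-linear combinations of smooth functions. From now on $b$ denotes this solution. It obeys \eqref{rec2} with $\delta^2=d$.

\subsubsection{Large angular momentum}

Substitute $E=\sigma(a+\kappa)$, and put $y^2=a-\xi^2$ and $\nu=-d/4\sigma$. Then \eqref{scal} reads
\be
\cL_\nu b\equiv\partial\big(y^2\dot b-\xi b\big)+\nu b
=\frac1\sigma\Big[\partial\Big(V\dot b+\frac12\dot Vb\Big)-\frac{\hbar^2}{4}\mathcal{Q}\,b\Big],
\label{large}
\ee
where $\mathcal{Q}=\partial^2w\partial w\partial+\partial(w\partial+\xi)$ does not raise the degree of polynomials. Note that
\be
\cL_\nu\,\xi^{j-1}=(\nu-j^2)\,\xi^{j-1}+a(j-1)(j-2)\,\xi^{j-3}.
\label{Lnu}
\ee
Normalize $b=\sum_{\tau\geq0}b^{(\tau)}\sigma^{-\tau}$ with $b^{(0)}\neq0$. The exponents $\tau$ are rational, and each $b^{(\tau)}$ is a polynomial in $a$.

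The series $\nu$ contains no positive power of $\sigma$, since otherwise the leading order of \eqref{large} would give $b^{(0)}=0$. The orders $\tau<1$ do not involve $V$. Descending recursion in the powers of $a$ shows that the corresponding $b^{(\tau)}$ are polynomials in $\xi$. If $b^{(0)}$ has degree $n-1$, then \eqref{Lnu} gives $\nu=n^2+o(1)$ with an integer $n\geq1$. In particular, $d\neq0$.

Define the Chebyshev polynomials $F$ and $G$ in $\xi$ and $a$ by $G+\imath yF=(\xi+\imath y)^n$. They satisfy
\be
\dot G=nF,\qquad y^2\dot F-\xi F=-nG,\qquad G^2+y^2F^2=a^n .
\label{cheb}
\ee
Thus $\cL_{n^2}F=0$, and $F=2^{n-1}\xi^{n-1}+\dots$. By \eqref{Lnu}, $b^{(0)}=\rho(a)F$ with a nonzero polynomial $\rho$.

Suppose that the first correction to $\nu$ were $\nu_\tau\sigma^{-\tau}$ with $0<\tau<1$. Then $\cL_{n^2}b^{(\tau)}=-\nu_\tau b^{(0)}$. This is impossible, because by \eqref{Lnu} the image of a polynomial under $\cL_{n^2}$ never has degree exactly $n-1$. So $\nu=n^2+\nu_1/\sigma+o(1/\sigma)$, and the order $1/\sigma$ of \eqref{large} gives
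\[
\cL_{n^2}b^{(1)}=\rho(a)\Big[\partial\Big(V\dot F+\frac12\dot VF\Big)-\Big(\nu_1+\frac{\hbar^2}{4}\mathcal{Q}\Big)F\Big].
\]
The last term is a polynomial in $\xi$ of degree at most $n-1$, whose coefficient of $\xi^{n-1}$ does not depend on $a$. This coefficient is cancelled by writing $V=W+v_1\xi^2$ with a suitable number $v_1$, since $\partial(\xi^2\dot F+\xi F)-n^2F$ has lower degree. By \eqref{Lnu}, what remains is the image under $\cL_{n^2}$ of a polynomial in $\xi$ and $a$. Hence there is a function $h$, with $\rho(a)h$ polynomial in $a$, such that
\be
\cL_{n^2}h=\dot\Phi,\qquad \Phi=W\dot F+\frac12\dot WF .
\ee

Put $\eta=\Phi-y^2\dot h+\xi h$, so that $\dot\eta=n^2h$. The identities \eqref{cheb} give
\[
\partial\big[y(\eta F-nhG)\big]=-\frac{nG\Phi}{y},\qquad
\partial\Big[\frac{nWFG}{2y}\Big]=\frac{nG\Phi}{y}+\frac{n^2a^nW}{2y^3}.
\]
Adding them, we find that the function $R=[\,2y^2(\eta F-nhG)+nWFG\,]/(n^2a^n)$ satisfies
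\be
\partial\Big(\frac Ry\Big)=\frac{W}{y^3},\qquad{\rm that\ is,}\qquad (a-\xi^2)\dot R+\xi R=W .
\label{R}
\ee
This function is rational in $a$, and its poles lie among the zeros $a_1,a_2,\dots$ of $a\rho(a)$, which do not depend on $\xi$.

Restrict $\xi$ to a subinterval on which $\xi^2\neq a_j$ for all $j$. There the right-hand side of the first equation in \eqref{R} is holomorphic at $a=a_j$, so the polar part of $R/y$ does not depend on $\xi$. The residue of $R$ at $a_j$ is therefore a linear combination of the functions $(a_j-\xi^2)^{1/2-l}$, $l\geq0$, with constant coefficients.

Next expand $R=\sum R_la^l$ at $a=\infty$, so that $R_{-1}$ is the sum of these residues. By \eqref{R}, the expression $\dot R_{l-1}-\xi^2\dot R_l+\xi R_l$ vanishes for $l\geq1$ and equals $W$ for $l=0$. Descending induction shows that $R_0$ is an even polynomial. Consequently, on our subinterval,
\be
V=v_1\xi^2+V_{odd}(\xi)+\sum_{j,\ l\geq0}C_{jl}\,\frac{\xi}{(a_j-\xi^2)^{l+1/2}},
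\label{form}
\ee
where $V_{odd}$ is an odd polynomial and the sum is finite. The terms with $a_j=0$ are multiples of $\xi^{-2l}$.

\subsubsection{Singularities of the potential}

The potential \eqref{form} is algebraic, so the $b_l$ can be continued analytically by means of \eqref{rec2}. Near a point $\xi_0$ they are Puiseux series in $x=\xi-\xi_0$, polynomial in $\log x$. We write $f\sim x^s$ if $f$ is a nonzero multiple of $x^s$ plus terms with larger exponents.

Suppose that $V\sim x^{-\mu}$ with $\mu>0$, $\mu\neq2$, and that $b_l\sim x^s$. The potential and the fourth-order term contribute to the right-hand side of \eqref{rec2} the leading terms
\be
(4s-2\mu)(s-\mu-1)\,x^{s-\mu-2}\qquad{\rm and}\qquad -\hbar^2w(\xi_0)^2\,s(s-1)(s-2)(s-3)\,x^{s-4},
\label{bal}
\ee
the first one up to a nonzero factor. If $\hbar w(\xi_0)=0$, the fourth-order term has exponents at least $s-2$, as do all the remaining terms. Let $s<0$. The first term in \eqref{bal} is then nonzero, and so is the second one unless $\hbar w(\xi_0)=0$. They cannot cancel, since $\mu\neq2$. Thus $b_{l-1}\sim x^{s'}$ with $s'<s$. Once a negative exponent has appeared, the recursion can never reach $b_{-1}=0$.

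Let $b_D$ be the highest coefficient of $b$. It is a nonzero affine function of $\xi$, so at the first step all terms without $V$ are holomorphic.

If \eqref{form} contains a term with $a_j\neq0$, then $V$ is singular at both points $\xi_0=\pm\sqrt{a_j}$, with $\mu\in\{\frac12,\frac32,\dots\}$. At one of them $b_D\neq0$. There $b_{D-1}\sim x^{-\mu}$, and we get a contradiction. So $V$ is a Laurent polynomial whose negative powers are even.

If $V$ has a pole of order $\mu\geq4$ at $\xi_0=0$, then $b_D\sim x^s$ with $s=0$ or $1$, and \eqref{bal} gives $b_{D-1}\sim x^{s-\mu}$. This is again a contradiction.

Finally, let $V$ have degree $\mu\geq3$, and consider the largest exponents at $\xi=\infty$. If the leading term of $b_l$ is $\xi^s$ with $s\geq0$, the potential contributes a nonzero multiple of $(4s+2\mu)(s+\mu-1)\,\xi^{s+\mu-2}$ to \eqref{rec2}. All other terms have exponents at most $s$. So the leading term of $b_{l-1}$ is $\xi^{s+\mu}$, and the recursion does not terminate. We are left with
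\be
V=v_0+v_1w+\frac{\omega^2}{\xi^2}-\gamma\xi .
\label{last}
\ee

\subsubsection{Sum of oscillator and Coulomb potentials}

Absorb $v_0$ and $v_1$ into $E$ and $\sigma$, and suppose that $\gamma\omega^2\neq0$. By \eqref{rec2}, $b$ is a polynomial in $\log\xi$ whose coefficients are Laurent polynomials. The coefficient of the highest power of $\log\xi$ solves \eqref{scal} as well, so we may assume that there are no logarithms. Then $u=\cB b$ satisfies $\cT u=du$, and $u\neq0$ because $2\dot u=db$.

Write $u=u_0E^D+u_1E^{D-1}+\dots$, where $u_0\neq0$ and $u_l=0$ for $l>D$. Let $\cT_0=\cT-4E\partial^2$. Then $\ddot u_0=0$ and $4\ddot u_{l+1}=(d-\cT_0)u_l$. The second derivative of a Laurent polynomial contains neither $\xi^{-1}$ nor $\xi^{-2}$. By \eqref{T}, the coefficients $u_l^{[j]}$ of $\xi^j$ in $u_l$ must therefore satisfy
\be
(t_1-d)\,u_l^{[-1]}=12\omega^2u_l^{[3]},\qquad (t_2-d)\,u_l^{[-2]}=-6\gamma\,u_l^{[-1]} .
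\label{res}
\ee
For $u_0=\alpha_0+\alpha_1\xi$ we find $u_1^{[-1]}=-\omega^2\alpha_1/2$ and $u_1^{[-2]}=0$. The second condition in \eqref{res} gives $\alpha_1=0$, so $\alpha_0\neq0$. Then $u_1=\beta_0+\beta_1\xi+d\alpha_0\xi^2/8$ with some $\beta_0,\beta_1\in\mathbb{K}$, and
\[
u_2^{[-1]}=-\frac{\omega^2\beta_1}{2},\qquad u_2^{[3]}=\frac1{24}\Big[(d-t_1)\beta_1-\frac32\gamma d\alpha_0\Big].
\]
The first condition in \eqref{res} now gives $\gamma\omega^2d\alpha_0=0$, a contradiction.

So \eqref{last} holds with $\gamma\omega^2=0$ on each of finitely many subintervals. Since $V$ is smooth, the constants agree on adjacent subintervals. We have proved the following analog of Bertrand's theorem.

\smallskip
{\it Let $N\geq2$, and let $L$, $\kappa$ and $\hbar$ be arbitrary. If the Hamiltonian \eqref{H} has a nontrivial constant of motion of any order, then $V-v_0-v_1/S_\kappa^2$ equals $V_{osc}$ or $V_{Coul}$ for some constants $v_0$ and $v_1$, the coupling being possibly zero.}
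\smallskip

The two additional terms only shift $H$ and $L$ by constants. Together with \eqref{Sosc} and \eqref{Scoul}, this describes the constants of motion of every Hamiltonian of the form \eqref{H}. In particular, it proves the statement of Ref.~\cite{ewy} about the radial part. It also shows that the additional radial potentials with closed orbits found in Refs.~\cite{op,gk} have no nontrivial polynomial constants.

\section{Examples}
\label{ex}

The lowest cases of \eqref{sol} are
\begin{align}
X_1^{Coul}(m)&=2\,\delta m\;p+\xi\,\delta^2m+2\gamma m, && P_0P_1m=0,\\
X_2^{osc}(m)&=8mH+4\xi\,\delta m\;p+\xi^2\delta^2m-2\imath\hbar w\,\delta m-\kappa(8\sigma-6\hbar^2)m, && P_0P_2m=0 .
\end{align}
For the undeformed systems, $m=x_a/r$ gives the Runge-Lenz vector and $m=x_ax_b/r^2$ gives the Fradkin tensor, where $x_a/r$ are the components of a unit vector.

Next let $L$ be the angular part of the rational Calogero model of a Coxeter group. For every homogeneous invariant polynomial $\varphi$ of degree $k$, this model has a constant of motion with principal symbol $\varphi({\bf p})$ \cite{heckman}. Its leading coefficient in the radial momentum is the function $\varphi({\bf x}/r)$. By \eqref{Sosc} with $\kappa=\omega=0$, this function belongs to $\cA_k^{osc}\subset\cA_k^{Coul}$. Formula \eqref{sol} therefore turns it into a quantum constant of the Calogero-Coulomb system on Euclidean space, sphere and hyperboloid, with no use of exchange operators. For even $k$ it also gives a constant of order $k$ for the Calogero-oscillator system. Moreover, by Section \ref{hol}, the classical maximal superintegrability of the unconfined model \cite{woj} implies that of all these systems, known from Ref.~\cite{rapid}, with polynomial constants.

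Finally, take the curved oscillator with $\omega^2=2\hbar^2\kappa^2\neq0$, so that $g=1$. Let $P_1m=0$; for instance, $m=x_a/r$ in the undeformed case. Then $X_3(m)$ is given by
\be
b=2\dot f_1\,m,\qquad c=f_1\,\delta m,\qquad f_1=6\big(4E-4\kappa\sigma+9\hbar^2\kappa\big)\,\xi-\frac{24\hbar^2\kappa^2}{\xi}.
\ee
This constant is cubic in $p$ and has no classical counterpart at $\omega\neq0$. On the sphere its coefficients have a pole at the equator, so it lies outside the ansatz of Ref.~\cite{mp}. The condition \eqref{g} is analogous to the integrality of the coupling which gives the quantum Calogero model its extra conserved charges \cite{cv}.

\section{Concluding remarks}

We have described the polynomial constants of motion of the Hamiltonians \eqref{H} in terms of the angular Hamiltonian alone. Nontrivial constants exist only for the oscillator and Coulomb potentials, and all of them are then obtained from \eqref{sol}. In the classical case they are sums of holomorphically factorized terms. In the quantum case the same formula applies without change. Sections \ref{main} and \ref{bert} use only that $\sigma$ and $\delta$ commute and that nonzero polynomials in $\sigma$ are injective, so their conclusions also hold for matrix-valued angular potentials.

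Some questions remain open. We have not classified the angular Hamiltonians whose spaces $\cA_k$ contain observables not commuting with $L$. This class is large already for $N=2$, where it includes Painlev\'e VI potentials \cite{mp2}. The graded symmetry algebra was found only for the oscillator, while in the Coulomb case we determined the module structure over $\mathbb{C}[H]$. Finally, our quantum statements are identities between differential operators, and their compatibility with a given self-adjoint realization of $H$ has to be examined for each model.

\end{document}
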